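# The exact limit law of superdiffusive elephant and step-reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guérin, Laulin, Raschel and Simon found the leading term of each tail of the limit density of the superdiffusive elephant random walk. We give an exact formula for the limit law, for every centred step distribution with finite variance. For finitely supported steps we deduce complete asymptotic expansions of both tails. For the classical walk we also find the tails at finite time, and the exact range in which the limit density approximates them.

## 1. Introduction and results

Fix $a\in(1/2,1)$ and put $\alpha=1/a$. Let $\nu\ne\delta_0$ be a centred probability measure on $\mathbb R$ with finite variance $\sigma^2$. The *step-reinforced walk* $S_n=X_1+\dots+X_n$ starts with $X_1=x$. With probability $a$, the step $X_{n+1}$ copies a uniformly chosen earlier step. Otherwise it is a fresh sample from $\nu$. The limit $L_x=\lim S_n/n^a$ exists almost surely (see [9] or Section 3).

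The *elephant random walk* (ERW) with memory parameter $p=(1+a)/2$ is the case $\nu=\frac12(\delta_{-1}+\delta_1)$, $x=\pm1$. In that case $L_{-1}$ has the law of $-L_1$, and we write $\varphi$ for the density of $L_1$.

### Previous results

For the ERW, $\varphi$ is smooth and positive [2, Theorem 1.3]. The best results on its tails that I know are [1, Theorems 1.2 and 1.3]. They give first-order equivalents of $\varphi(y)$ and $\varphi(-y)$, namely the leading terms of (4) and (5) below.

Later work concerns bimodality and analyticity [4], the value $\varphi(0)$ [5], and the failure of log-concavity [3]. Trinas and Valle [3, Theorem 3.1] also proved that, for $X_1=1$,
$$\sup_{k\equiv n\ (2)}\Big|\tfrac12n^a\,\mathbb P(S_n=k)-\varphi(k/n^a)\Big|\to0. \tag{1}$$
This gives no relative estimate when $|k|/n^a\to\infty$.

Large deviations on the linear scale are studied in [8]. González Rangel [7] studies the Laplace transform of $S_n$ through Schwarz–Christoffel maps. For general steps, Kiss and Vető [6] computed the first four moments of the limit. I know of no formula for its distribution function and no sharp tail estimate.

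### The exact law

Let $\mathbb H$ be the open upper half-plane. Arguments of points of $\overline{\mathbb H}\setminus\{0\}$ are taken in $[0,\pi]$. Define $K$ on $\mathbb H$ by
$$K'(v)=\alpha e^{(\alpha-1)\ell(v)},\qquad \ell(v)=\int\log(v-y)\,\nu(dy),\qquad \lim_{t\to\infty}\big(K(it)-(it)^\alpha\big)=0 .$$
By Lemma 4 below, $K$ extends injectively to $\overline{\mathbb H}$. With $V=K^{-1}$, the function
$$G(\zeta)=V(\zeta^\alpha)$$
is defined and continuous on $\overline{\mathbb H}$.

Let $M>0$ be a Mittag-Leffler variable, so that $\mathbb EM^n=n!/\Gamma(1+an)$.

**Theorem 1.** *For all $x,y\in\mathbb R$,*
$$\boxed{\ \mathbb P(L_x>y)=\frac1\pi\,\mathbb E\big[\arg\big(G(y/M)-x\big)\big].\ }$$
*In particular, for the ERW, $\mathbb P(L_1<0)=\frac1\pi\arctan r$, where $r>0$ solves*
$$\alpha\int_0^r(1+t^2)^{(\alpha-1)/2}dt=\frac{\Gamma(\frac{1+\alpha}2)\Gamma(1-\frac\alpha2)}{\sqrt\pi}\,\Big|\cos\frac{\pi\alpha}2\Big| .$$

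The last probability is the limiting error of the majority rule for broadcasting on a uniform random recursive tree with flip probability $1-p<1/4$. Bounds for this error were obtained in [13, 14].

### The tails

Suppose that $\nu$ has bounded support with maximum $b$. Put
$$\gamma=1+(\alpha-1)\nu(\{b\}),\qquad\beta=1/\gamma,\qquad s_0=K(b)>0,\qquad\rho=s_0^a,$$
$$\lambda=\lambda(y)=\Big(\frac{ay}\rho\Big)^{\frac1{1-a}},\qquad \mathcal E(y)=\frac{\lambda^{a-1/2}e^{-(\alpha-1)\lambda}}{\rho\sqrt{2\pi(1-a)}} .$$
For $t>0$ let $\Theta_x(t)=\frac1\pi\arg\big(V(s_0(1-t))-x\big)$. For $0\le t<1$ let $f_t$ be the density of $\rho(1-t)^aM$.

**Theorem 2.** *Let $x\le b$.*

*(i) As $y\to\infty$, we have $\mathbb P(L_b>y)\sim\beta\,\mathbb P(\rho M>y)$ and $\log\mathbb P(L_x>y)\sim-(\alpha-1)\lambda$.*

*(ii) Suppose that $b$ is isolated in the support. Then $L_x$ has on $(0,\infty)$ the density*
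$$\varphi_x(y)=\beta\mathbf 1_{x=b}\,f_0(y)+\int_0^1\Theta_x'(t)f_t(y)\,dt. \tag{2}$$
*For every $N$, as $y\to\infty$,*
$$\varphi_x(y)=\mathcal E(y)\Big(\sum_{j,k\ge0,\ j\beta+k<N}c_{jk}\lambda^{-j\beta-k}+O(\lambda^{-N})\Big), \tag{3}$$
*with the coefficients given in (13). The leading coefficient is $c_{00}=\beta$ if $x=b$. If $x<b$, it is*
$$c_{10}=\frac{\beta D}{(b-x)\Gamma(1-\beta)},\qquad D=\Big(a\gamma s_0\,e^{-(\alpha-1)\int_{y<b}\log(b-y)\,\nu(dy)}\Big)^\beta .$$

Left tails follow by reflecting $\nu$ and $x$.

For the ERW,
$$\beta=\frac{2a}{1+a},\qquad s_0=\frac{\Gamma(\frac{1+\alpha}2)\Gamma(1-\frac\alpha2)}{\sqrt\pi}.$$
With $\kappa=\frac14((1+a)s_0)^\beta$, the two expansions begin
$$\frac{\varphi(y)}{\beta\mathcal E(y)}=1-\frac{1-a}{1+3a}\,\frac{\kappa\lambda^{-\beta}}{\Gamma(1-\beta)}+\frac{(2a-1)(2-a)}{24(1-a)\lambda}+O(\lambda^{-2\beta}), \tag{4}$$
$$\frac{\varphi(-y)}{\beta\mathcal E(y)}=\frac{\kappa\lambda^{-\beta}}{\Gamma(1-\beta)}-\frac{3+a}{1+3a}\,\frac{\kappa^2\lambda^{-2\beta}}{\Gamma(1-2\beta)}+O(\lambda^{-1-\beta}). \tag{5}$$

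Each projection of the superdiffusive ERW on $\mathbb Z^d$ is a step-reinforced walk with finitely supported steps and $a=(2dp-1)/(2d-1)$. So Theorem 1 determines its limit law in every dimension, and Theorem 2 gives the tails of every projection.

### The walk at finite time

For $\theta>0$ put
$$\Phi(\theta)=\alpha\int_\theta^\infty(\sinh t)^{-1-\alpha}dt,\qquad T(\theta)=\Phi(\theta)\sinh^\alpha\theta,\qquad\Lambda=-\log T .$$
We shall see that $\Lambda'$ increases from $0$ to $1$.

**Theorem 3.** *Consider the ERW with $X_1=1$. Let $k=k_n\equiv n\pmod 2$ and $n\to\infty$.*

*(i) Suppose that $k/n^a\to\infty$ and $\limsup k/n<1$. Define $\theta$ by $\Lambda'(\theta)=k/n$, and put $\lambda_n=ns_0/\Phi(\theta)$. Then*
$$\mathbb P(S_n=k)\sim\frac4{1+a}\,\frac{e^{n\Lambda(\theta)-k\theta}}{\sqrt{2\pi n\Lambda''(\theta)}},\qquad \frac{\mathbb P(S_n=-k)}{\mathbb P(S_n=k)}\sim\frac{\kappa\lambda_n^{-\beta}}{\Gamma(1-\beta)} .$$

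*(ii) Suppose that $|k|=o(n)$. Then*
$$\log\frac{n^a\,\mathbb P(S_n=k)}{2\varphi(k/n^a)}=-\frac{(1+o(1))\,n}{4a-2}\Big(\frac{a|k|}{s_0n}\Big)^{\frac{2a}{1-a}}+o(1).$$
*Hence the ratio tends to $1$ if and only if $|k|=o\big(n^{(3a-1)/(2a)}\big)$.*

The point of Theorem 3 is the range $n^a\ll|k|\ll n$. I claim no novelty for $k\asymp n$, where there may be overlap with [7], whose full text I have not consulted.

**Origin of the methods.** The branching decomposition is standard and is used for the ERW in [2]. Related differential equations were solved in [1, 10, 12], and conformal maps were applied to urns in [11]. The main new step is to show that $G$ maps $\mathbb H$ into itself, so that the classical Markov–Krein representation inverts the moment sequence.

Below, $c$ and $C$ denote positive constants.

## 2. The conformal map

Let $\Sigma=\{\zeta^\alpha:\zeta\in\mathbb H\}$, an open sector of angle $\alpha\pi$.

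**Lemma 4.**

*(a) $K$ is well defined and extends continuously to $\overline{\mathbb H}$. It satisfies $|K(v)-K(w)|\ge c|v-w|^\alpha$, with $c$ depending only on $a$.*

*(b) $\Sigma\cup\{0\}\subset K(\mathbb H)$ and $\overline\Sigma\subset K(\overline{\mathbb H})$.*

*(c) If centred variables $\xi_j$ converge in $L^2$ to $\xi\sim\nu$, the corresponding maps satisfy $V_j\to V$ pointwise on $\overline\Sigma$.*

*(d) Suppose that $\nu$ has bounded support. Then $s_0>0$. For real $s$ we have $V(s)\in\mathbb H$ if $s<s_0$, and $V(s)\in[b,\infty)$ if $s\ge s_0$. Near infinity,*
$$K(v)=v^\alpha\Big(1+\sum_{n\ge2}k_nv^{-n}\Big),\qquad G(\zeta)=\zeta\Big(1+\sum_{n\ge2}g_n\zeta^{-n}\Big), \tag{6}$$
*where both series converge and have real coefficients.*

*Proof.* (a) For imaginary $w$ we have $|\log(1+w)-w|\le|w|^2/2$. Since $\nu$ is centred, it follows that $|\ell(it)-\log(it)|\le\sigma^2/(2t^2)$. This and Jensen's inequality give
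$$K'(it)-\alpha(it)^{\alpha-1}=O(t^{\alpha-3})\quad(t\ge1),\qquad|K'(v)|\le\alpha(|v|+\sigma)^{\alpha-1}. \tag{7}$$
The first bound makes the normalisation of $K$ possible. The second gives the continuous extension.

Since $0<\arg K'<(\alpha-1)\pi<\pi$, we have $\operatorname{Re}(e^{-i(\alpha-1)\pi/2}K')\ge c|K'|$. Thus, for distinct $v,w\in\mathbb H$,
$$|K(v)-K(w)|\ge c|v-w|\int_0^1|K'(w+t(v-w))|\,dt .$$
For each $y$ there is a real $t_y$ such that $|w+t(v-w)-y|\ge|v-w||t-t_y|$ for all real $t$. Also $\int_0^1\log|t-t_y|\,dt\ge-\log(2e)$. By Jensen's inequality the integral above is at least $\alpha(|v-w|/2e)^{\alpha-1}$. This proves (a).

So $K$ is a homeomorphism of $\overline{\mathbb H}$ onto a closed set, and $K(\mathbb H)$ is open. This gives a covering principle:

(∗) *A connected open set that meets $K(\mathbb H)$ and misses $K(\mathbb R)$ lies in $K(\mathbb H)$.*

In the setting of (c), $K_j'\to K'$ on $\mathbb H$, and (7) holds uniformly in $j$. Dominated convergence gives $K_j\to K$ pointwise on $\overline{\mathbb H}$.

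(b) For almost every real $t$, the limit $K'(t+i0)$ exists, is nonzero, and has argument $(\alpha-1)\pi\nu((t,\infty))$. By (7), $K|_{\mathbb R}$ is a primitive of this limit. Put $P=\operatorname{Im}K$ and $Q=\operatorname{Im}(e^{-i\alpha\pi}K)$ on $\mathbb R$. Almost everywhere,
$$P'(t)=|K'|\sin\big((\alpha-1)\pi\nu((t,\infty))\big),\qquad Q'(t)=|K'|\sin\big((\alpha-1)\pi\nu((-\infty,t))\big). \tag{8}$$
So $P$ and $Q$ are nondecreasing.

If $\nu$ has bounded support, termwise integration gives the first series in (6). Then $P=0$ near $+\infty$ and $Q=0$ near $-\infty$, whence $P\le0\le Q$. Approximating by truncated and recentred variables extends this inequality to every $\nu$.

Every $s\in\Sigma$ satisfies $\operatorname{Im}s>0$ or $\operatorname{Im}(e^{-i\alpha\pi}s)<0$. Hence $\Sigma$ misses $K(\mathbb R)$. It contains $K(it)$ for large $t$, so (∗) gives $\Sigma\subset K(\mathbb H)$. Taking closures gives $\overline\Sigma\subset K(\overline{\mathbb H})$.

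If $K(t)=0$ for some real $t$, then $P$ vanishes on $[t,\infty)$ and $Q$ vanishes on $(-\infty,t]$. By (8) this forces $\nu=\delta_t$, which is excluded. So $0\in K(\mathbb H)$.

(c) By (a), $c|V_j(s)-V(s)|^\alpha\le|s-K_j(V(s))|\to0$.

(d) By (8), $P<0$ on $(-\infty,b)$ and $P=0$ on $[b,\infty)$, where $K$ increases to infinity. Also $0<Q(b)=-s_0\sin\alpha\pi$, so $s_0>0$. Since $\mathbb R\subset\overline\Sigma$, the claims about $V$ follow.

Finally, $v\mapsto v(1+\sum k_nv^{-n})^a$ is invertible near infinity. Its inverse has real coefficients and preserves $\overline{\mathbb H}$ there. This inverse equals $G$ because $K$ is injective. ∎

## 3. Proof of Theorem 1

**Step 1: martingale estimates.** Put $\pi_n=\prod_{j=1}^{n-1}(1+a/j)\sim n^a/\Gamma(1+a)$. Then $S_n/\pi_n$ is a martingale with increments $(X_{n+1}-aS_n/n)/\pi_{n+1}$. Since $\mathbb EX_n^2\le\max(x^2,\sigma^2)$ and $\sum\pi_n^{-2}<\infty$, it converges almost surely and in $L^2$. Moreover
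$$\mathbb EL_x=x/\Gamma(1+a),\qquad\mathbb EL_0^2\le C_a\sigma^2. \tag{9}$$

In Steps 2–4 we assume that $\nu$ has bounded support. By Azuma's inequality $L_x$ is then sub-Gaussian, uniformly for bounded $x$.

**Step 2: a moment recursion.** Consider a Yule process $N(t)$ in which each individual gives birth at rate one. The ancestor has type $x$. A child inherits its parent's type with probability $a$, and otherwise receives a fresh type with law $\nu$.

The types in order of birth form the sequence $(X_n)$, independently of $N$. Hence $e^{-at}S_{N(t)}\to W_x=Z^aL_x$, where $Z$ is standard exponential and independent of $L_x$. Splitting at the first birth gives
$$W_x\overset d=U^a(W_x'+W_Y'').$$
Here $U$ is uniform on $(0,1)$, $Y\sim a\delta_x+(1-a)\nu$, and $U,Y,W',W''$ are independent.

Put $m_n(x)=\mathbb EW_x^n/n!=\mathbb EL_x^n/\mathbb EM^n$. A bar denotes integration in $x$ against $\nu$. Then $m_0=1$, $m_1(x)=x$, and
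$$(1+an)m_n(x)=\sum_{j=0}^nm_j(x)\big(am_{n-j}(x)+(1-a)\bar m_{n-j}\big). \tag{10}$$

These relations determine all the $m_n$. Indeed, for $n\ge2$, (10) expresses $a(n-1)m_n(x)-(1-a)\bar m_n$ through lower moments. Integrating determines $(an-1)\bar m_n$, and $an>1$.

**Step 3: its solution.** Let $R_x(\zeta)=\zeta G'(\zeta)/(G(\zeta)-x)$. By (6), this is a power series in $1/\zeta$ beginning $1+x/\zeta$.

Differentiating $K(G(\zeta))=\zeta^\alpha$ gives $G'e^{(\alpha-1)\ell(G)}=\zeta^{\alpha-1}$. Taking logarithmic derivatives gives $\zeta G''/G'=(\alpha-1)(1-\bar R)$. Therefore $\zeta R_x'/R_x=\alpha-R_x-(\alpha-1)\bar R$, that is,
$$R_x-a\zeta R_x'=R_x\big(aR_x+(1-a)\bar R\big).$$
The coefficients of $R_x$ thus satisfy (10), and so $R_x(\zeta)=\sum_nm_n(x)\zeta^{-n}$.

**Step 4: inversion.** For real $u$, put $g(u)=\frac1\pi\arg(G(u)-x)$. This function is defined and continuous except at most at one point, where $G(u)=x$. That point is not $0$, because $G(0)\in\mathbb H$. By (6), $\eta=g-\mathbf 1_{(-\infty,0)}$ has compact support.

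Since $G(\mathbb H)\subset\mathbb H$, the function $\log(G(\zeta)-x)-\log\zeta$ is holomorphic on $\mathbb H$. Its imaginary part is bounded, so it is the Poisson integral of its boundary values $\pi\eta$. The function also vanishes at infinity. Hence
$$\log(G(\zeta)-x)-\log\zeta=\int\frac{\eta(u)}{u-\zeta}\,du .$$
Apply $\zeta\,d/d\zeta$ and expand at infinity. This gives $m_n(x)=n\int u^{n-1}\eta(u)\,du$ for $n\ge1$. Consequently
$$n\int y^{n-1}\big(\mathbb P(L_x>y)-\mathbf 1_{y<0}\big)dy=\mathbb EL_x^n=m_n(x)\,\mathbb EM^n=n\int y^{n-1}\,\mathbb E\eta(y/M)\,dy .$$

Both $\mathbb P(L_x>y)-\mathbf 1_{y<0}$ and $\mathbb E\eta(y/M)$ are integrable against $e^{r|y|}$ for every $r$, since $L_x$ and $M$ have all exponential moments. Their Fourier transforms are therefore entire and have the same Taylor series. Thus $\mathbb P(L_x>y)=\mathbb Eg(y/M)$ for almost every $y$.

The right side is continuous in $y$ by dominated convergence, and the left side is monotone. So equality holds for every $y$.

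**Step 5: general $\nu$.** Choose bounded centred $\xi_j\to\xi$ in $L^2$. Couple the walks by using the same copying choices. Their difference is a step-reinforced walk with first step $0$ and fresh steps distributed as $\xi-\xi_j$. By (9), the limits converge to $L_x$ in $L^2$.

By Lemma 4(c) and dominated convergence, the right sides of the formula converge for every $y$. The formula therefore holds at the continuity points of the law of $L_x$. The continuity argument of Step 4 extends it to every $y$.

**Step 6: the ERW.** Here $K'(v)=\alpha(v^2-1)^{(\alpha-1)/2}$ for $v>1$. By (6),
$$s_0=\lim_{v\to\infty}\Big(v^\alpha-\int_1^vK'\Big)=-\frac\alpha2\,\mathrm B\Big(-\frac\alpha2,\frac{1+\alpha}2\Big),$$
with the beta function continued analytically. This is the value stated in Section 1, so $\rho$ is the constant $\rho_a$ of [1].

By symmetry, $K(-1)=e^{i\alpha\pi}s_0$ and $K(0)=\frac12(K(1)+K(-1))$. Thus
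$$K(ir)=e^{i\alpha\pi/2}\Big(s_0\cos\frac{\pi\alpha}2+\alpha\int_0^r(1+t^2)^{(\alpha-1)/2}dt\Big).$$
So $G(0)=ir$ for the stated $r$. Taking $x=1$ and $y=0$ completes the proof. ∎

## 4. Proof of Theorem 2

The variable $M^{-\alpha}$ is positive $a$-stable. The classical expansion of the stable density at zero [15, §2.5] reads, in our notation,
$$f_0(y)=\mathcal E(y)\Big(\sum_{i<N}d_i\lambda^{-i}+O(\lambda^{-N})\Big),\qquad d_0=1,\quad d_1=\frac{(2a-1)(2-a)}{24(1-a)}. \tag{11}$$
The $d_i$ depend only on $a$.

For $y>0$ put $\tau_y=1-(y/\rho M)^\alpha$. Then $\{\tau_y>t\}=\{\rho(1-t)^aM>y\}$. Theorem 1 and Lemma 4(d) give
$$\mathbb P(L_x>y)=\mathbb E\big[\Theta_x(\tau_y);\ \tau_y>0\big]. \tag{12}$$
By Lemma 4(d), $\Theta_x$ is real analytic on $(0,\infty)$ with values in $(0,1)$.

**(i)** For $0<\varepsilon<1$, (12) gives
$$\min_{[\varepsilon,1]}\Theta_x\cdot\mathbb P(\tau_y>\varepsilon)\le\mathbb P(L_x>y)\le\mathbb P(\tau_y>0).$$
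The logarithmic estimate follows from (11) on letting $\varepsilon\to0$.

Let $v\to b$ in $\mathbb H$. By dominated convergence,
$$\arg K'(b+t(v-b))=(\gamma-1)\arg(v-b)+o(1),$$
uniformly in $t\in(0,1]$. Integrating along the segment shows that $K(v)-s_0$ has argument $\gamma\arg(v-b)+o(1)$.

Take $v=V(s)$ with $s\uparrow s_0$. Since $\gamma<2$, we get $\Theta_b(0+)=\beta$. By (11), $\mathbb P(\tau_y>\varepsilon\mid\tau_y>0)\to0$ for every $\varepsilon>0$. Now (12) gives $\mathbb P(L_b>y)\sim\beta\,\mathbb P(\rho M>y)$.

**(ii)** Since $b$ is isolated, near $b$ we have
$$K(v)/s_0-1=\big((v-b)H(v)\big)^\gamma,$$
where $H$ is holomorphic, has real Taylor coefficients, and satisfies $H(b)=1/D$. Inverting gives $V(s)=b+\chi\big((s/s_0-1)^\beta\big)$ for real $s$ near $s_0$. Here $\chi(w)=Dw+\cdots$ is a convergent real power series.

Let $e_j$, $j\ge1$, be the Taylor coefficients of $\log(b-x+\chi(w))$ if $x<b$, and of $\log(\chi(w)/w)$ if $x=b$. Setting $w=e^{i\pi\beta}t^\beta$ gives, for small $t>0$, the convergent series
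$$\Theta_x(t)=\beta\mathbf 1_{x=b}+\sum_{j\ge1}e_j\frac{\sin\pi j\beta}\pi\,t^{j\beta}.$$
In particular $\Theta_x'$ is integrable on $(0,1)$. Substituting $\Theta_x(\tau)=\Theta_x(0+)+\int_0^\tau\Theta_x'$ in (12) and using Fubini's theorem proves (2).

Now change variables by $q=1+r/(\alpha-1)$ and $t=1-q^{1-\alpha}$, for $r\ge0$. Then $dt=q^{-\alpha}dr$. Replacing $\rho$ by $\rho(1-t)^a$ replaces $\lambda$ by $q\lambda$. So (11) gives, uniformly in $r\ge0$,
$$f_t(y)=\mathcal E(y)\,q^{1/2}e^{-\lambda r}\Big(\sum_{i<N}d_i(q\lambda)^{-i}+O(\lambda^{-N})\Big).$$

For fixed small $r_0>0$, the range $r\ge r_0$ contributes $O(\mathcal E(y)e^{-c\lambda})$ to (2). On $[0,r_0]$, truncate the series for $\Theta_x'$ with remainder $O(t^{N-1})$. The remainder contributes $O(\mathcal E(y)\lambda^{-N})$. Watson's lemma, applied to the finitely many other terms, yields (3) with
$$c_{0k}=\beta\mathbf 1_{x=b}\,d_k,\qquad c_{jk}=\frac{j\beta e_j}{\Gamma(1-j\beta)}\sum_{i+l=k}d_i\,(j\beta)_l\,[r^l]\Big\{\Big(\frac tr\Big)^{j\beta-1}q^{\frac12-\alpha-i}\Big\}\quad(j\ge1). \tag{13}$$
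Here $(\cdot)_l$ is the rising factorial and $[r^l]$ extracts a Taylor coefficient. For $x<b$ we have $e_1=D/(b-x)$, which gives the stated $c_{10}$. ∎

**Derivation of (4) and (5).** For the ERW put $z=(v-1)/(v+1)$. Then
$$K(v)-s_0=\alpha2^\alpha\int_0^zu^{\gamma-1}(1-u)^{-2\gamma}du .$$
Hence $w=(K(v)/s_0-1)^\beta$ satisfies $\kappa w=z+\frac{2(1+a)}{1+3a}z^2+O(z^3)$. Use $v-1=2z/(1-z)$ and $v+1=2/(1-z)$.

For $x=1$ this gives $e_1=-\kappa\frac{1-a}{1+3a}$. For $x=-1$ it gives $e_1=\kappa$ and $e_2=-\kappa^2\frac{3+a}{2(1+3a)}$. Substitution in (13) gives (4) and (5).

## 5. Proof of Theorem 3

We treat the ERW with $X_1=x\in\{-1,1\}$. By symmetry, the case $x=-1$ gives the probability of $\{S_n=-k\}$ in the theorem. Note that $\gamma=(1+\alpha)/2$ and $K(\coth\theta)=s_0+\Phi(\theta)$.

**Step 1: the function $\Lambda$.** Put $z=e^{-2\theta}$. The integral formula above shows that $T(\theta)=e^{-\theta}\sum_{j\ge0}h_jz^j$. The equation $aT'\sinh\theta=T\cosh\theta-1$ gives
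$$h_0=1/p,\qquad h_j=\frac{j-\gamma}{j+\gamma}\,h_{j-1}.$$
Since $1<\gamma<2$, we have $h_j<0$ and $|h_j|\asymp j^{-1-\alpha}$ for $j\ge1$. Also $\sum h_j=T(0+)=1$. Expanding the logarithm, we obtain for $\operatorname{Re}\theta\ge0$
$$\Lambda(\theta)=\theta+\log p+\sum_{j\ge1}l_je^{-2j\theta},\qquad l_j\ge p|h_j|\ge cj^{-1-\alpha}. \tag{14}$$

In (6) we have $k_2=\frac{\alpha(\alpha-1)}{2(2-\alpha)}$. For small $\theta$ with $\operatorname{Re}\theta>0$,
$$T(\theta)=\cosh^\alpha\theta\,\Big(1+\sum_{n\ge2} k_n\tanh^n\theta\Big)-s_0\sinh^\alpha\theta .$$
Hence
$$\Lambda(\theta)=s_0\theta^\alpha-\frac{\theta^2}{4a-2}+O(|\theta|^{2\alpha}). \tag{15}$$
By Cauchy's estimates, (15) may be differentiated on the positive axis. Together with (14), this shows that $\Lambda'$ increases from $0$ to $1$.

Fix $\theta_0>0$. For $0<\theta\le\theta_0$ and real $\tau$, (14) and (15) also give
$$\Lambda'(\theta)\asymp\theta^{\alpha-1},\qquad\Lambda''(\theta)\asymp\theta^{\alpha-2},\qquad|\Lambda'''(\theta+i\tau)|\le|\Lambda'''(\theta)|\le C\theta^{\alpha-3}. \tag{16}$$
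For $|\tau|\le\pi/2$, keeping only the terms with $j\le\max(1,(\theta+|\tau|)^{-1})$ gives
$$\Lambda(\theta)-\operatorname{Re}\Lambda(\theta+i\tau)=2\sum_jl_je^{-2j\theta}\sin^2(j\tau)\ge c\,\tau^2(\theta+|\tau|)^{\alpha-2}. \tag{17}$$

**Step 2: an exact formula.** Let $\psi_n(\theta)=\mathbb Ee^{\theta S_n}$, $A_n=T^n\psi_n$ and $F(s)=\log(V(s)-x)$. Conditioning on the past gives
$$\psi_{n+1}=\psi_n\cosh\theta+\frac an\psi_n'\sinh\theta .$$
Regard $u_n=\psi_n\sinh^{n\alpha}\theta$ as a function of $s=K(\coth\theta)$. The recursion becomes $u_{n+1}=-\frac1n\,du_n/ds$. Also $u_1=e^{x\theta}\sinh^\alpha\theta=\alpha F'(s)$. Therefore
$$A_n(\theta)=\frac{\alpha(-1)^{n-1}}{(n-1)!}(s-s_0)^nF^{(n)}(s). \tag{18}$$
By continuation, (18) also holds when $\operatorname{Re}\theta\ge0$ and $-\pi/2<\operatorname{Im}\theta<0$, where $\coth\theta\in\mathbb H$.

**Step 3: $|A_n(\theta)|\le C$ for all $n\ge2$ and $\operatorname{Re}\theta\ge0$.** We have
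$$A_n=\Big(\sum h_jz^j\Big)^n\,\mathbb Ez^{(n-S_n)/2}.$$
This is holomorphic in the unit disc, continuous on its closure, and has real coefficients. By the maximum principle, it suffices to bound (18) for $\theta=-i\tau$ with $0<\tau<\pi/2$. Then $s=K(i\cot\tau)$.

The map $J=e^{-i(\alpha-1)\pi/2}(K-K(0))$ has derivative $\alpha(1-v^2)^{(\alpha-1)/2}$. It sends $[-1,1]$ onto a real interval symmetric about $0$, the rest of $\mathbb R$ into the lower half-plane, and $i\mathbb R_+$ into itself.

By (∗), the half-plane $\Pi=K(0)+e^{i(\alpha-1)\pi/2}\mathbb H$ lies in $K(\mathbb H)$. The restriction $V|_\Pi$ extends by Schwarz reflection across the open segment from $K(-1)$ to $K(1)$, and the extension omits $\pm1$.

Our point $s$ lies in $\Pi$, on the perpendicular bisector of that segment. The open disc with centre $s$ and radius $R=|s-s_0|$ meets $\partial\Pi$ exactly in the segment. Hence $F$ is holomorphic in this disc.

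Let $\omega\in\Pi$, $v=V(\omega)$ and $d=\min_\pm|v\mp1|$. Differentiating $F'=1/(K'(v)(v-x))$ and using $|K''/K'|\le(\alpha-1)/d$ gives
$$|F''(\omega)|\le\alpha\,(d\,|K'(v)|)^{-2}.$$
On the segment from $v$ to the nearer of $\pm1$ we have $|K'|\le2|K'(v)|$. Thus $\min_\pm|\omega-K(\pm1)|\le2d|K'(v)|$, and
$$|F''(\omega)|\le4\alpha\sum_\pm|\omega-K(\pm1)|^{-2}.$$
By reflection this holds throughout the disc.

On the circle $|\omega-s|=R_1:=R(1-1/n)$,
$$\oint\frac{|d\omega|}{|\omega-K(\pm1)|^2}=\frac{2\pi R_1}{R^2-R_1^2}\le\frac{2\pi n}R .$$
Cauchy's formula for $F''$ now gives $|F^{(n)}(s)|\le Cn\,(n-2)!\,R^{-n}$. By (18), $|A_n|\le C$.

**Step 4: $A_n$ near the saddle point.** Let $\theta$ be as in part (i). It stays in some interval $(0,\theta_0]$. Since $\Phi(\theta)\asymp\theta^{-\alpha}$, (16) gives
$$\lambda_n\asymp n\theta^\alpha\asymp(k/n^a)^{1/(1-a)}\to\infty .$$

On $\mathbb H\subset\Sigma$, the function $\operatorname{Im}F$ is bounded, so it is the Poisson integral of its boundary values. Hence
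$$F'(s)=\frac1\pi\int_{-\infty}^{s_0}\frac{\arg(V(u)-x)}{(s-u)^2}\,du .$$
By continuity this also holds for real $s>s_0$.

Put $w=\Phi(\theta)/\Phi(\theta+i\tau)$. Since $|\sinh(\theta+i\tau)|\ge\sinh\theta$, we have $\Phi(\theta+i\tau)=\Phi(\theta)(1+O(|\tau|/\theta))$. Choose $\varepsilon>0$ so that $|w-1|\le1/2$ whenever $|\tau|\le\varepsilon\theta$.

Insert the formula for $F'$ in (18) and continue analytically from the real axis. For $|\tau|\le\varepsilon\theta$ we get
$$A_n(\theta+i\tau)=\alpha\int_0^\infty\Theta_x(t/\lambda_n)\,w\,(1+wt/n)^{-n-1}dt .$$
For $n\ge3$, the kernel $w(1+wt/n)^{-n-1}$ is bounded in modulus by $C(1+t)^{-3}$.

By Section 4, $\Theta_1(0+)=\beta$, and $\Theta_{-1}(t)\sim\kappa\pi^{-1}\sin(\pi\beta)\,t^\beta$ as $t\to0$. Since $\Theta_{-1}\le1$, it follows that $\Theta_{-1}(t)\le Ct^\beta$ for all $t>0$. Put
$$E_n=\alpha\beta\quad\text{if }x=1,\qquad E_n=\frac{\alpha\beta\kappa\lambda_n^{-\beta}}{\Gamma(1-\beta)}\quad\text{if }x=-1 .$$
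Then $|A_n(\theta+i\tau)|\le CE_n$ for $|\tau|\le\varepsilon\theta$. By dominated convergence, $A_n(\theta+i\tau)/E_n\to1$ whenever $\tau/\theta\to0$.

**Step 5: Fourier inversion.** Put $B_n^2=n\Lambda''(\theta)\asymp\lambda_n/\theta^2$ and $\tau=u/B_n$. Since $S_n-k$ is even,
$$\mathbb P(S_n=k)=\frac{e^{n\Lambda(\theta)-k\theta}E_n}{\pi B_n}\int_{|u|\le\pi B_n/2}\frac{A_n(\theta+i\tau)}{E_n}\,e^{n[\Lambda(\theta+i\tau)-\Lambda(\theta)-i\tau\Lambda'(\theta)]}\,du .$$
For fixed $u$, the integrand tends to $e^{-u^2/2}$, by (16) and Step 4.

By (17), the exponential factor has modulus at most $\exp(-cu^2(1+|u|)^{\alpha-2})$. Moreover $|A_n|/E_n\le C(1+u^2)$. For $|\tau|\le\varepsilon\theta$ this follows from Step 4. For $|\tau|>\varepsilon\theta$ it follows from Step 3, because then $u^2\ge c\lambda_n$.

By dominated convergence the integral tends to $\sqrt{2\pi}$. Since $\alpha\beta=2/(1+a)$, part (i) follows.

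**Step 6: proof of (ii).** Passing to subsequences, we may assume that $|k|/n^a$ is bounded or tends to infinity. The bounded case follows from (1) and the positivity and continuity of $\varphi$.

In the other case, define $\theta$ by $\Lambda'(\theta)=|k|/n$, so that $\theta\to0$. Put
$$\lambda=\lambda(|k|/n^a),\qquad\theta_*=\Big(\frac{a|k|}{s_0n}\Big)^{\frac a{1-a}}=\frac{\lambda^a}{\rho n^a}.$$
The point $\theta_*$ maximises $|k|t-ns_0t^\alpha$ over $t>0$, and the maximum is $(\alpha-1)\lambda$. The point $\theta$ maximises $|k|t-n\Lambda(t)$. By (15),
$$\theta\sim\theta_*,\qquad\lambda_n\sim\lambda,\qquad n\Lambda''(\theta)\sim\alpha(\alpha-1)\lambda/\theta_*^2 .$$
Evaluate each of the two functions at the maximiser of the other, and use (15). This gives
$$|k|\theta-n\Lambda(\theta)=(\alpha-1)\lambda+(1+o(1))\frac{n\theta_*^2}{4a-2}.$$
Substitute these estimates in (i). Comparison with the leading terms of (4) and (5) proves (ii). ∎
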